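\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\begin{center}
{\bf\Large Dust Collapse in $d$-dim AdS Spacetime:}\\[4pt]
{\bf\Large A Sharp Mass Bound for Globally Naked Singularities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study the visibility of the central singularity in spherical dust collapse without shell crossings, in $d\ge4$ dimensions and with an arbitrary energy function. In AdS spacetime we prove that an initially non-expanding cloud can form a singularity visible from infinity only if its mass is below the Hawking--Page mass. For every smaller mass we construct a cloud, released from rest, whose singularity is visible from infinity. We also obtain the sharp mass bound for any given maximal rate of initial expansion, and for marginally bound collapse. For local visibility we derive a criterion that needs no series expansion of the data. Its threshold, together with a logarithmic correction, is found in closed form and depends only on $d$.
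\end{abstract}

\section{Introduction}

A spherical cloud of dust can evolve from regular data to a central singularity from which light escapes. In four dimensions this was found by Eardley and Smarr \cite{ES} and proved by Christodoulou \cite{Chr}. The dependence on the initial data was worked out in \cite{New}, \cite{JD}, \cite{SJ}, and non-radial rays were treated in \cite{MN}. In higher dimensions Ghosh and Beesham \cite{GB} located the transition from naked to covered singularities in the self-similar model, and Goswami and Joshi \cite{GJ} showed that smooth data give a covered singularity when $d\ge6$. Mizuno, Ohashi and Shiromizu \cite{MOS} proved a necessary and sufficient condition for local visibility in five dimensions, for smooth data at rest and $\Lambda=0$. A positive cosmological constant was included in \cite{DJCJ}, \cite{GD}, and marginally bound collapse in Lovelock gravity has recently been classified in \cite{GGK}.

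The case $\Lambda<0$ in arbitrary dimension was taken up by Tibrewala, Gutti, Singh and Vaz \cite{TGSV}. They considered marginally bound clouds whose density is a power series in the radius. By inserting a power-law ansatz in the equation for radial light rays, they found which series give a locally naked singularity. For global visibility they relied on self-similar solutions, and they showed that none exist when $\Lambda\neq0$. Their work therefore does not say when the singularity can be seen from the AdS boundary.

Less is known about global visibility even when $\Lambda=0$. Sufficient conditions are given in \cite{Chr}, \cite{OS}, \cite{JK} for $d=4$ and in \cite{MOS} for $d=5$. A largest mass for global visibility was found numerically in \cite{MJH}, but for a fixed profile and a fixed central density. No bound independent of the data can hold when $\Lambda=0$, because solutions can be rescaled. A recent study of dust collapse in AdS Chern--Simons gravity \cite{ADQS} leaves visibility open.

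A negative cosmological constant supplies a length $\ell$, and so one can ask which masses allow a globally naked singularity. We answer this exactly. Let $r_h$ be the horizon radius of the Schwarzschild--AdS solution with the mass of the cloud. Among clouds whose initial velocity obeys $\dot R\le HR$, a globally naked central singularity occurs for precisely those masses with
\begin{equation}\label{main}
r_h<R_H\equiv\ell\left(\sqrt{1+H^2\ell^2}+H\ell\right).
\end{equation}
For clouds that start at rest or falling inwards this reads $r_h<\ell$, and $r_h=\ell$ is the radius at the Hawking--Page transition \cite{HP}, \cite{Wit}. We know of no earlier bound of this kind. The nearest precedent concerns a thin null shell sent in from the boundary. There, ray tracing in pure AdS gives the time at which the event horizon is born \cite{HLR}, and this precedes the launch of the shell exactly when $r_h>\ell$.

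We also extend the local results of \cite{TGSV} and \cite{MOS} to all energy functions, all $\Lambda\le0$, all causal curves, and data that have no expansion at the centre. The use of comparison curves in place of exact light rays is due to Giamb\`o, Giannoni, Magli and Piccione \cite{GGMP}. Our treatment of the borderline adapts the Riccati argument for Kneser's oscillation theorem \cite{Kne}.

Section 2 derives the local criterion for $\Lambda=0$, in a form that carries over to AdS, and relates it to the self-similar solution. Section 3 includes the negative cosmological constant. The mass bounds are proved in Sections 3.3 and 3.4 and shown to be sharp in Section 3.5.

Our subject throughout is the shell-focusing singularity. As in the work cited above, shell crossings are excluded. We show in Section 3.1 that they do not occur for a cloud released from rest with non-increasing density.

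\section{Dust Collapse in $d$ Dimensions with Zero Cosmological Constant}

\subsection{Solution}

Write $d=n+2$ with $n\ge2$, and put
\begin{equation}
p=\frac{n-1}{2},\qquad \alpha_*=\frac{n+1}{n-1}.
\end{equation}
In comoving coordinates the solution of $G_{\mu\nu}=kT_{\mu\nu}$ for dust of density $\epsilon$ is \cite{TGSV}
\begin{equation}\label{metric}
ds^2=-dt^2+\frac{R'^2}{1+f(r)}\,dr^2+R^2d\Omega_n^2,\qquad k\epsilon=\frac{nF'}{2R^nR'},
\end{equation}
\begin{equation}\label{energy0}
\dot R^2=f(r)+\frac{F(r)}{R^{n-1}}.
\end{equation}
We label the shells by $R(0,r)=r$, with $0\le r\le r_b$. The data are a mean density $\mu$ and an expansion rate $h$, defined by
\begin{equation}
F=\mu(r)\,r^{n+1},\qquad \dot R(0,r)=h(r)\,r .
\end{equation}
Then $f=r^2(h^2-\mu)$, and $a=R/r$ solves $\ddot a=-p\mu a^{-n}$ with $a(0)=1$, $\dot a(0)=h$. Let $t_s(r)$ be the time at which $a$ vanishes. With or without a cosmological constant, we make the following assumptions.
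\begin{enumerate}
\item[(i)] $\mu$ and $h$ are continuous, and are $C^1$ for $r>0$ with $r\mu',\,rh'\to0$ as $r\to0$. Also $\mu_0\equiv\mu(0)>0$ and $F'\ge0$.
\item[(ii)] No sphere is trapped initially: $1+f-\dot R^2>0$ at $t=0$.
\item[(iii)] The centre collapses at a finite time $t_0=t_s(0)$, and $R'>0$ for $0\le t<t_s(r)$.
\end{enumerate}
By (iii) an outer shell cannot reach $R=0$ before an inner one, so $t_s$ is non-decreasing.

Along any curve $dR/dt=\dot R+R'\,dr/dt$. A causal curve, radial or not, therefore satisfies $|dR/dt-\dot R|\le\sqrt{1+f}$. A radial curve is timelike when this inequality is strict. In particular every causal curve obeys
\begin{equation}\label{causal}
\frac{dR}{dt}\le w\equiv\sqrt{1+f}+\dot R .
\end{equation}
The central singularity is \emph{locally naked} if some future-directed causal curve tends in the past to $(t,r)=(t_0,0)$, and \emph{covered} otherwise. It is \emph{globally naked} if such a curve reaches infinity.

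\subsection{A criterion for the naked singularity}

We compare the delay in the collapse of a shell with its Schwarzschild radius:
\begin{equation}
\tau(r)=t_s(r)-t_0,\qquad m(r)=F^{\frac1{n-1}}=\mu^{\frac1{n-1}}r^{\alpha_*},\qquad \kappa(r)=\frac{\tau}{m}.
\end{equation}
Define the constants
\begin{equation}\label{constants}
v_*=\frac{2}{1+\sqrt{2n-1}},\qquad
\kappa_n=\frac{4}{n^2-1}\,v_*^{-\frac{4n-2}{n-1}},\qquad
c_n=\frac{(n+1)\,\kappa_nv_*^2}{4\sqrt{2n-1}} .
\end{equation}
For example $\kappa_2=(26+15\sqrt3)/6$ and $\kappa_3=(11+5\sqrt5)/4$. We shall show that \emph{the central singularity is}
\begin{equation}\label{criterion}
\begin{aligned}
&\text{\emph{locally naked if}}&&\limsup_{r\to0}\ (\kappa_n-\kappa)\ln^2(t_0/m)<c_n,\\
&\text{\emph{covered if}}&&\liminf_{r\to0}\ (\kappa_n-\kappa)\ln^2(t_0/m)>c_n .
\end{aligned}
\end{equation}
Infinite limits are allowed. Thus $\liminf\kappa>\kappa_n$ gives a naked singularity and $\limsup\kappa<\kappa_n$ a covered one.

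At points with $t>t_0$ we use the variables
\begin{equation}
u=t-t_0,\qquad \sigma=\ln\frac{t_0}{u},\qquad y=\frac Ru,\qquad v=\left(\frac mR\right)^p,\qquad E=y-w .
\end{equation}
As $(t,r)\to(t_0,0)$ we have $a\to0$ and $\dot a<0$. Since $v^2=\mu r^2a^{1-n}$, it follows that $r/v\to0$. The only further input from the dynamics is
\begin{equation}\label{input}
f=O(r^2),\qquad \dot R^2=v^2+O(r^2).
\end{equation}
This gives $w=1-v+O(r)$, uniformly in $v$. With $y_*=1-v_*$ and $z=y-y_*$, it can be written as
\begin{equation}\label{vz}
v-v_*=-z+E+O(r).
\end{equation}
Integrating $dR/|\dot R|$ along a shell gives
\[
t_s-t=\frac{(1+\eta)R}{(p+1)v},\qquad \eta=O(r^2/v^2)\to0 .
\]
Dividing $\tau=u+(t_s-t)$ by $R$, we obtain the basic relation
\begin{equation}\label{key}
\kappa\,v^{1/p}=\frac1y+\frac{1+\eta}{(p+1)v}.
\end{equation}
It contains no derivative of the data.

Now multiply (\ref{key}) by $y(1-v)$. If $y$ is bounded and $v$ stays in a compact subset of $(0,\infty)$, the result is
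\begin{equation}\label{EQ}
E=y\,Q(v,\kappa)+O(r),\qquad Q=\frac{1+pv}{(p+1)v}-\kappa(1-v)v^{1/p}.
\end{equation}
For $v\ge1$ and $\kappa\ge0$ we have $Q>0$. For $v<1$,
\[
Q=(1-v)v^{1/p}\,[K(v)-\kappa],\qquad K(v)=\frac{1+pv}{(p+1)(1-v)v^{1+1/p}},
\]
and
\[
\frac1K\frac{dK}{dv}=\frac{(p+1)(pv^2+v-1)}{pv(1+pv)(1-v)} .
\]
So $K$ has a single minimum, at the positive root of $pv^2+v=1$, which is $v_*$. There $1-v_*=pv_*^2$, $1+pv_*=1/v_*$ and $1+2pv_*=\sqrt{2n-1}$. These identities give $K(v_*)=\kappa_n$ and
\begin{equation}
A\equiv\frac12\frac{d^2K}{dv^2}(v_*)=\frac{(p+1)\sqrt{2n-1}}{2p^2v_*^2}\,\kappa_n,\qquad
B\equiv\frac{1}{y_*^2v_*^{1/p}}=\frac{p+1}{p}\,\kappa_n ,
\end{equation}
so that $c_n=B^2/4A$.

Consider a sequence of points approaching the singularity on which $(v,\kappa)\to(v_*,\kappa_n)$. By (\ref{key}), $y\to y_*$, so $m$, $R$ and $u$ are comparable. Hence $\ln(t_0/m)=\sigma+O(1)$, and $r=O(e^{-\sigma/\alpha_*})$ is negligible against $\sigma^{-2}$. On such a sequence $E\to0$, and (\ref{EQ}) becomes
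\begin{equation}\label{normal}
BE=(1+o(1))\left[(A+o(1))(v-v_*)^2+\kappa_n-\kappa\right]+o(\sigma^{-2}).
\end{equation}

\medskip
\noindent\emph{The naked case.} Here $\kappa\ge\kappa_n-c/\ln^2(t_0/m)$ for small $r$, with some $0<c<c_n$. In particular $\tau>0$ for $r>0$. Put $\beta=B/2A$ and consider the radial curve $\Gamma$ defined for small $u$ by
\[
y=y_*-\frac{\beta}{\sigma}.
\]
On each slice $t=t_0+u$ the function $R$ increases strictly from zero, so this determines a unique $r(u)$. Moreover $r(u)\to0$ as $u\to0$, because every fixed shell $r>0$ still has positive radius at $t_0$. On $\Gamma$ we have $dR/dt=y-\beta/\sigma^2>0>\dot R$. So $\Gamma$ is timelike wherever $E<\beta/\sigma^2$.

Suppose that $E\ge\beta/\sigma^2$ on a sequence of points of $\Gamma$ with $\sigma\to\infty$. By (\ref{vz}), $\liminf v\ge v_*$. By (\ref{key}),
\[
\kappa=v^{-1/p}\left[\frac1{y_*}+\frac1{(p+1)v}\right]+o(1).
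\]
The function on the right decreases strictly in $v$ and equals $\kappa_n$ at $v_*$. Since $\liminf\kappa\ge\kappa_n$, we must have $(v,\kappa)\to(v_*,\kappa_n)$. Equations (\ref{normal}) and (\ref{vz}) then give
\[
BE\le(1+o(1))\left[A\left(\frac\beta\sigma+E\right)^2+\frac c{\sigma^2}\right].
\]
As $E\to0$, this implies first that $E=O(\sigma^{-2})$, and then that
\[
\limsup\sigma^2E\le\frac{A\beta^2+c}{B}=\frac{c_n+c}{B}<\frac{2c_n}{B}=\beta .
\]
This is a contradiction. Hence $\Gamma$ is timelike for small $u$, and the singularity is naked.

\medskip
\noindent\emph{The covered case.} Here $\kappa\le\kappa_n-c/\ln^2(t_0/m)$ for small $r$, with some $c>c_n$. Suppose that a causal curve leaves the singularity. By (\ref{causal}), for large $\sigma$ it satisfies
\begin{equation}\label{ysigma}
0<y\le2,\qquad \frac{dz}{d\sigma}=y-\frac{dR}{dt}\ge E .
\end{equation}
Choose $0<\varepsilon<1$ with $(1-\varepsilon)^2c>c_n$. We claim that for some $\delta>0$ and all large $\sigma$,
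\begin{equation}\label{claim}
E\ge\min\left\{\delta,\ \frac{1-\varepsilon}{B}\left(Az^2+\frac c{\sigma^2}\right)\right\}.
\end{equation}

If not, there is a sequence with $\sigma\to\infty$ on which $\limsup E\le0$ and $E$ is less than the second entry. On it $v\le2$ eventually, because $E=y+v-1+O(r)$. Since $\kappa\le\kappa_n$, equation (\ref{key}) bounds $v$ and $y$ away from zero. For $0\le\kappa\le\kappa_n$ the function $Q$ is positive except at $(v_*,\kappa_n)$, so (\ref{EQ}) forces $(v,\kappa)\to(v_*,\kappa_n)$. Then (\ref{normal}) gives
\[
BE\ge(1-o(1))\left[A(v-v_*)^2+\frac c{\sigma^2}\right]>0 .
\]
By (\ref{vz}), $(v-v_*)^2\ge z^2-2|z|E-O(r)$, and $z\to0$. Hence $BE\ge(1-o(1))(Az^2+c/\sigma^2)$, contrary to the choice of the sequence. This proves (\ref{claim}).

By (\ref{ysigma}) and (\ref{claim}), $z$ is increasing and bounded. Its limit is zero, since otherwise $dz/d\sigma$ would stay above a positive constant. So the second entry in (\ref{claim}) is eventually the smaller, and $Z=\sigma z$ obeys
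\[
\sigma\frac{dZ}{d\sigma}\ge Z+\frac{1-\varepsilon}{B}\,(AZ^2+c).
\]
The discriminant of this quadratic is $1-(1-\varepsilon)^2c/c_n<0$, so the right side exceeds a positive multiple of $1+Z^2$. Then $\arctan Z$ grows at least like a multiple of $\ln\sigma$, which is impossible. This completes the derivation of (\ref{criterion}).

\subsection{Trapped Surfaces}

A sphere is trapped when $w<0$, which for a collapsing shell means $R<m$. Near a singular point with $r>0$ we have $w\to-\infty$. By (\ref{causal}), $R$ decreases there along every future-directed causal curve, so no such curve can start from $R=0$. Only the central singularity can be visible.

It also follows that light rays leave the singularity in the naked case of (\ref{criterion}). Trace an outgoing radial ray backwards from a point of the timelike curve $\Gamma$. It stays on the inner side of $\Gamma$ and cannot end at a singular point with $r>0$. It therefore ends at $(t_0,0)$.

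\subsection{Exterior Solution and Global Visibility}

With $F_b=F(r_b)$, the vacuum metric outside the cloud is
\begin{equation}\label{exterior}
ds^2=-V\,d\tilde t^{\,2}+\frac{dR^2}{V}+R^2d\Omega_n^2,\qquad V=1-\frac{F_b}{R^{n-1}} .
\end{equation}
On the surface $V=1+f-\dot R^2$. Let the surface follow the radial geodesic with $V\,d\tilde t/dt=\sqrt{1+f}$. Then the induced metrics agree. The extrinsic curvatures agree as well: on both sides the $tt$ component vanishes, and the angular part is $R\sqrt{1+f}$ times the metric of the unit sphere.

Let $r_h$ be the zero of $V$. By (ii) the surface starts outside the horizon, and an event on it can signal to infinity exactly when $R>r_h$. Applying this to the first point at which a curve meets the surface, we see that \emph{the singularity is globally naked if and only if a causal curve from it, lying in the cloud, meets the surface at $R>r_h$.}

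\subsection{Comparison with the Self-Similar Solution}

For marginally bound collapse ($f=0$, $h<0$) we have $w=1-v$ and $\eta=0$ exactly, throughout the cloud. The self-similar solutions are those with constant $\kappa$. Their rays of constant $y$ are the roots of $K(v)=\kappa$, so $\kappa_n$ is the threshold of the self-similar model of \cite{GB}.

Suppose now only that $\kappa(r)\ge\kappa_n$ for $0<r\le r_b$. On the radial curve $R=y_*u$, equation (\ref{key}) gives $v\le v_*$, and so $w\ge y_*$. The curve is causal and meets the surface with $v<1$. Hence \emph{a marginally bound collapsing cloud with $\tau\ge\kappa_nm$ everywhere has a globally naked singularity.} By (\ref{criterion}) the constant cannot be lowered. Jhingan and Kaushik \cite{JK} proved this for $n=2$ under the stronger hypothesis $d\tau/dm>\kappa_2$.

The condition is invariant under rescaling. So when $\Lambda=0$, collapsing clouds of every mass can form globally naked singularities.

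\section{Dust Collapse with a Negative Cosmological Constant}

\subsection{Solution}

Let $\Lambda=-n(n+1)/2\ell^2$ and $\omega=1/\ell$. Equation (\ref{metric}) is unchanged, while (\ref{energy0}) becomes \cite{GD}, \cite{TGSV}
\begin{equation}\label{energy}
\dot R^2=f+\frac F{R^{n-1}}-\omega^2R^2 .
\end{equation}
Thus $f=\gamma r^2$ with $\gamma=h^2+\omega^2-\mu$, and
\begin{equation}\label{ode}
\ddot a=-\omega^2a-p\mu a^{-n},\qquad a(0)=1,\qquad \dot a(0)=h .
\end{equation}
The function $a$ is concave. By comparison with the harmonic oscillator it vanishes at a time $t_s=T(\mu,h,\omega)<\pi/\omega$. At any time when $\dot a<0$,
\begin{equation}\label{T}
T=t+\int_0^{a}\frac{\xi^p\,d\xi}{\sqrt{\mu+\gamma\xi^{n-1}-\omega^2\xi^{n+1}}} ,
\end{equation}
which shows that $T$ is smooth in its arguments. This subsection and the next also apply to $\omega=0$, wherever $T$ is finite.

We need to know how $a$ and $T$ vary with the data. Let $S(t)=\omega^{-1}\sin\omega t$. Differentiating (\ref{ode}), we find that $D=\partial_ha$ and $D=-\partial_\mu a$ both satisfy
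\[
D(t)=D_0(t)+np\mu\int_0^tS(t-t')\,a(t')^{-n-1}D(t')\,dt' .
\]
Here $D_0=S(t)$ in the first case and $D_0=p\int_0^tS(t-t')a(t')^{-n}dt'$ in the second. The kernel is non-negative for $t<T$, so iteration gives $D\ge D_0\ge0$. Since $R'=a+r(\mu'\partial_\mu a+h'\partial_ha)$, we conclude that
\begin{equation}\label{nocross}
\mu'\le0,\quad h'\ge0\qquad\Longrightarrow\qquad R'\ge a>0 .
\end{equation}
A non-increasing density has $\mu'\le0$. Such a cloud, released from rest, therefore has no shell crossings.

Differentiating (\ref{T}) with respect to either $\mu$ or $h$ gives $\partial a=|\dot a|\,\partial T+O(a)$ as $t\to T$. In this limit $D_0$ stays away from zero, and therefore
\begin{equation}\label{signs}
\partial_\mu T<0<\partial_hT .
\end{equation}

\subsection{The criterion for the naked singularity in AdS}

The new term in (\ref{energy}) is $O(r^2)$, so (\ref{input}) still holds. Consequently \emph{the criterion (\ref{criterion}) holds for $\Lambda<0$ with the same constants $\kappa_n$ and $c_n$.} The cosmological constant and the energy function enter only through the delay $\tau$.

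Suppose for instance that $\tau=\tau_\alpha r^\alpha+O(r^{\alpha+\delta})$ with $\tau_\alpha,\alpha,\delta>0$. Then (\ref{criterion}) decides every case, the threshold included. The singularity is locally naked if and only if
\begin{equation}\label{power}
\alpha<\alpha_*,\qquad\text{or}\qquad \alpha=\alpha_*\ \text{ and }\ \tau_\alpha\ge\kappa_n\,\mu_0^{1/(n-1)} .
\end{equation}

Smooth data have $\mu=\mu_0+\mu_2r^2+O(r^4)$ and $h=h_0+h_2r^2+O(r^4)$. Hence $\tau=\tau_2r^2+O(r^4)$ with $\tau_2=\mu_2\partial_\mu T+h_2\partial_hT$. For $d=4$ the singularity is naked exactly when $\tau_2>0$. For $d\ge6$ it is always covered, since $\alpha_*<2$.

For $d=5$ smooth data are critical. The solution of (\ref{ode}) is then
\[
a^2=(\cos\omega t+hS)^2-\mu S^2,\qquad \omega\cot\omega T=\sqrt\mu-h .
\]
So the singularity is locally naked if and only if
\begin{equation}\label{five}
2\sqrt{\mu_0}\,h_2-\mu_2\ \ge\ \frac{11+5\sqrt5}{2}\,\mu_0\left[\omega^2+(\sqrt{\mu_0}-h_0)^2\right].
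\end{equation}
For $h=\omega=0$ this is the condition of \cite{MOS}. For $f=0$, where $h=-\sqrt{\mu-\omega^2}$, it reduces to $-\mu_2\ge(11+5\sqrt5)\,\mu_0^{3/2}\sqrt{\mu_0-\omega^2}$, which is the condition of \cite{TGSV}.

The logarithmic term in (\ref{criterion}) matters for admissible data. Take a small cloud with constant $\mu$. By (\ref{signs}) we can choose an increasing $h(r)$ so that $\kappa=\kappa_n-c/\ln^2(t_0/m)$, for any given $c$. These clouds all have the same leading term in $\tau$. They are naked for $c<c_n$ and covered for $c>c_n$.

\subsection{Trapped Surfaces and the Light Cone of the Centre}

A collapsing sphere is now trapped when $F/R^{n-1}>1+\omega^2R^2$. As in Section 2.3, no causal curve leaves a singular point with $r>0$.

The new feature in AdS is that signals from the centre cannot reach large radii while they remain in the cloud. Suppose that $h(r)\le H$ for all $r$, where $H$ has either sign, and put $\theta=\arctan H\ell$. We show that \emph{a causal curve that leaves the centre at a time $t_1\in[0,t_0]$ satisfies}
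\begin{equation}\label{cone}
R<\ell\tan\left(\frac\pi4+\frac\theta2-\frac{t_1}{2\ell}\right)\le R_H
\end{equation}
\emph{for as long as it stays in the cloud.}

From now on we set $\ell=1$ in derivations. The rate of contraction $q=-\dot a/a$ of any shell obeys
\begin{equation}\label{riccati}
\dot q=1+q^2+p\mu a^{-n-1}\ge1+q^2,\qquad q(0)\ge-\tan\theta .
\end{equation}
Hence $\arctan q\ge\varphi\equiv t-\theta$. So $|\varphi|<\pi/2$ and $q\ge\tan\varphi$ everywhere in the cloud. Eliminating $f$ from $w$ by means of (\ref{energy}), and using $F\ge0$, we get
\[
w=\sqrt{1+R^2+q^2R^2-F/R^{n-1}}-qR\ \le\ \sqrt{1+R^2+q^2R^2}-qR .
\]
The last expression decreases with $q$. Therefore along any causal curve
\[
\frac{dR}{dt}\le\sqrt{1+R^2\sec^2\varphi}-R\tan\varphi .
\]
The density and velocity profiles have dropped out. In terms of $Y=R\sec\varphi$ the inequality reads $dY/dt\le\sec\varphi\,\sqrt{1+Y^2}$. Integrating from $Y=0$ at $\varphi_1=t_1-\theta$ gives
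\[
\arsinh Y\le\arsinh(\tan\varphi)-\arsinh(\tan\varphi_1),
\]
that is,
\[
R\le\frac{\sin\varphi-\sin\varphi_1}{\cos\varphi_1}<\frac{1-\sin\varphi_1}{\cos\varphi_1}=\tan\left(\frac\pi4-\frac{\varphi_1}2\right).
\]
The right side is largest at $t_1=0$, where it equals $\sec\theta+\tan\theta=R_H$. This proves (\ref{cone}).

\subsection{Exterior Solution and the Mass Bound}

The exterior metric has the form (\ref{exterior}) with
\begin{equation}
V=1-\frac{F_b}{R^{n-1}}+\frac{R^2}{\ell^2},\qquad F_b=r_h^{n-1}\left(1+\frac{r_h^2}{\ell^2}\right).
\end{equation}
The mass is proportional to $F_b$ and increases with $r_h$. Again $V=1+f-\dot R^2$ on the surface, so the matching and the test for global visibility in Section 2.4 are unchanged.

Combining that test with (\ref{cone}) gives the first half of our main result. \emph{If $h\le H$ and $r_h\ge R_H$, no singularity of the cloud is visible from infinity. Indeed the whole central world line from $t=0$ onwards lies inside the black hole.} For $H=0$ the hypothesis is $F_b\ge2\ell^{\,n-1}$, which says that the mass is at least the Hawking--Page mass. In four dimensions this is $M\ge\ell/G$.

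The marginally bound collapsing clouds of \cite{TGSV} obey a bound of their own. Define, for $0\le t<t_m\equiv\pi/(n+1)$,
\begin{equation}
a_*(t)=\left[\cos(p+1)t\right]^{\frac1{p+1}},\qquad \chi(t)=\int_0^t\frac{dt'}{a_*(t')} .
\end{equation}
The function $a_*$ solves (\ref{ode}) with $\omega=\mu=1$ and $h=0$. The product $\chi|\dot a_*|$ increases from $0$ to $\infty$, so it equals $1$ at a unique $t_*$. We claim that \emph{a cloud with $f=0$ and $h\le0$ can have a globally naked singularity only if}
\begin{equation}\label{marginal}
F_b<\chi(t_*)^{n+1}\,\ell^{\,n-1}.
\end{equation}

For $f=0$ we have $1+q^2=F/R^{n+1}$, so (\ref{riccati}) becomes $\dot q=(p+1)(1+q^2)$. Thus $q=\cot[(p+1)(t_s-t)]$, and $h\le0$ means $t_s\le t_m$. Put $\bar t=t+t_m-t_s(r_b)\ge t$. Since $t_s(r)\le t_s(r_b)$,
\[
q\ge\tan[(p+1)\bar t\,]=-\frac{\dot a_*(\bar t\,)}{a_*(\bar t\,)} .
\]
The inequality $dR/dt\le1-qR$ then integrates to $R<a_*(\bar t\,)\chi(\bar t\,)$ along any causal curve from the singularity.

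The surface is at $R=\varrho\,a_*(\bar t\,)$, where $\varrho=F_b^{1/(n+1)}$, and on it $V=1-\dot R^2$. If the curve meets the surface outside the horizon, then at that time
\[
\varrho<\chi(\bar t\,)\qquad\text{and}\qquad \varrho<1/|\dot a_*(\bar t\,)| .
\]
We use the first inequality if $\bar t\le t_*$ and the second if $\bar t\ge t_*$. In either case $\varrho<\chi(t_*)$, which is (\ref{marginal}).

\subsection{Globally Naked Solutions without Self-Similarity}

We now prove the converse of both bounds. Consider two families of data:
\[
\text{(I)}\quad h\equiv H,\qquad\qquad \text{(II)}\quad f\equiv0,\quad h=-\sqrt{\mu-1}.
\]
\emph{For every positive mass satisfying (\ref{main}) in family (I), or (\ref{marginal}) in family (II), there is a cloud of that mass with a globally naked singularity. It satisfies (i)--(iii) and its density is positive and decreasing.}

We first find a homogeneous ball from whose centre light can escape at $t=0$. We then insert a core that is dense enough to collapse almost at once, but light enough to leave the rest of the ray nearly unchanged. That a core of small compactness lets light out is the mechanism found in \cite{Chr}. In family (II) we set $\theta=0$.

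\medskip
\noindent\emph{Step 1: the homogeneous ball.} We seek a constant $\mu_b$ and a radius $r_b$, with $\mu_br_b^{n+1}=F_b$ prescribed, such that the outgoing radial ray from $(t,r)=(0,0)$ meets the surface at $R>r_h$.

In family (I) let $r_b\to\infty$, so that $\mu_b\to0$ and $\gamma=\sec^2\theta-\mu_b$. The ray is given by
\[
\arsinh(\sqrt\gamma\,r)=I(t)\equiv\sqrt\gamma\int_0^t\frac{dt'}{a}.
\]
Fix $X$ with $r_h<X<R_H$. Let $I_1$ be the value of $I$ when $a$ has fallen to $a_1=X/r_b$. If $\mu_b$ is replaced by zero, then $a=\sec\theta\cos(t-\theta)$, and direct integration gives
\begin{equation}\label{I1}
I_1=\ln\frac{2R_H\sec\theta}{a_1}+o(1).
\end{equation}
Restoring $\mu_b$ changes $I_1$ only by $o(1)$. Up to the time when $a=1/2$ this follows from continuous dependence in (\ref{ode}). After that time $\dot a^2=\gamma-a^2+\mu_ba^{1-n}\ge1/2$, so $|dI/da|=\sqrt\gamma/(a|\dot a|)$ changes by $O(\mu_ba^{-n})$. The integral of this error is $O(\mu_ba_1^{1-n})=O(r_b^{-2})$. Hence (\ref{I1}) holds for the actual ball, and
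\[
I_1-\arsinh(\sqrt\gamma\,r_b)\longrightarrow\ln\frac{R_H}{X}>0 .
\]
For large $r_b$ the ray reaches the surface while $a>a_1$, that is, at $R>X>r_h$.

In family (II) first take $\mu_b=1$, so that $a=a_*$ and $r_b=\varrho<\chi(t_*)$. The ray $r=\chi(t)$ reaches the surface before $t_*$. There $|\dot R|=\chi|\dot a_*|<1$, so $V>0$. By continuity the same is true for $\mu_b$ slightly larger than $1$ at the same mass, and we use such a value.

In both families we may also assume that $1+r^2-\mu_br^2\ge1/2$ on $[0,r_b]$. We now fix $\mu_b$ and $r_b$. By continuity there is a $\delta\in(0,r_b)$ such that the outgoing ray from any point with $0\le t,r\le\delta$ also meets the surface at $R>r_h$.

\medskip
\noindent\emph{Step 2: the core.} In each family $T$ is a function of $\mu$ alone, and there is a constant $C>0$ with
\begin{equation}\label{dT}
-\frac{dT}{d\mu}\ge C\mu^{-3/2}\qquad\text{for all }\mu\ge\mu_b .
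\end{equation}
In family (II) this follows from $-dT/d\mu=1/[(n+1)\mu\sqrt{\mu-1}\,]$. In family (I) the function $-\mu^{3/2}\,dT/d\mu$ is continuous, and is positive by (\ref{signs}). It tends to $T(1,0,0)/2$ as $\mu\to\infty$, by the scaling law $T(\mu,h,\omega)=\mu^{-1/2}T(1,h\mu^{-1/2},\omega\mu^{-1/2})$.

Let $\alpha=\min\{2,\alpha_*\}$. Choose $\lambda>0$ and then $r_1>0$ so small that
\begin{equation}\label{choices}
\lambda\le\frac1{128},\qquad \frac C4(2\lambda)^{-\alpha_*/2}>192,\qquad \mu_br_1^2\le\lambda,\qquad r_1\sec\theta\le\min\left\{\frac18,\frac\delta3\right\}.
\end{equation}
For $N\ge\mu_b$ define
\begin{equation}\label{core}
\mu(r)=\mu_b+N\psi,\qquad \psi=(1+x^\alpha)^{-\frac{n+1}\alpha},\qquad x=r\sqrt{N/\lambda}.
\end{equation}
The initial density is proportional to $\mu_b+N\psi/(1+x^\alpha)$, which is positive and decreasing. Assumption (i) is clear, and (iii) follows from (\ref{nocross}). Since $Nr^2\psi=\lambda x^2\psi\le\lambda\min\{1,x^2\}$, we have $1+r^2-\mu r^2\ge1/2-\lambda>0$, which is (ii).

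For $r\le r_1$ the same estimate gives $\mu r^2\le2\lambda\min\{1,x^2\}$. Therefore $|f|\le1/32$ there, and
\[
m=\mu^{-1/2}(\mu r^2)^{\alpha_*/2}\le(2\lambda)^{\alpha_*/2}\,\mu^{-1/2}\min\{1,x^\alpha\}.
\]
On the other hand $1-\mu/\mu_0\ge\frac12(1-\psi)\ge\frac14\min\{1,x^\alpha\}$. So (\ref{dT}) gives
\[
\tau\ge2C\left(\mu^{-1/2}-\mu_0^{-1/2}\right)\ge C\mu^{-1/2}\left(1-\frac\mu{\mu_0}\right)\ge\frac C4\,\mu^{-1/2}\min\{1,x^\alpha\}.
\]
By (\ref{choices}) we conclude that, for every $N\ge\mu_b$,
\begin{equation}\label{large}
\tau>192\,m\qquad\text{for }0<r\le r_1 .
\end{equation}

\medskip
\noindent\emph{Step 3: leaving the core.} Consider the radial curve $R=(t-t_0)/2$. As in Section 2.2, it starts at the central singularity. It reaches the shell $r_1$, because the radius of that shell eventually falls to zero. We check that it is timelike until then.

Suppose $\dot R\le-1/4$ at one of its points. By (\ref{energy}), $(m/R)^{n-1}\ge\dot R^2-f\ge1/32$, so $R\le32\,m$. By concavity, $t_s-t\le R/|\dot R|\le4R$. Then $\tau\le2R+4R\le192\,m$, which contradicts (\ref{large}). So $\dot R>-1/4$ on the curve. Concavity also gives $\dot R\le hr\le1/8$. Hence
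\[
\left|\frac{dR}{dt}-\dot R\right|<\frac34<\sqrt{1+f},
\]
and the curve is timelike.

By (\ref{ode}), $a^2+\dot a^2$ decreases while $\dot a>0$, so $a\le\sec\theta$. The curve therefore reaches $r_1$ no later than $t_0+2r_1\sec\theta$. Since $t_0\to0$ as $N\to\infty$, for large $N$ it arrives before the fixed time $t_2=3r_1\sec\theta\le\delta$.

\medskip
\noindent\emph{Step 4: crossing the rest of the cloud.} Continue the curve along the shell $r_1$ until $t_2$, and from there along the outgoing ray $dt/dr=R'/\sqrt{1+f}$. On the fixed interval $[r_1,r_b]$, both $\mu-\mu_b$ and $\mu'$ are $O(N^{-p})$. So $R$, $R'$ and $f$ converge to their values in the homogeneous ball, uniformly near the corresponding path in that ball. The ray thus converges to the ray from $(t_2,r_1)$ of Step 1, which meets $r_b$ at $R>r_h$.

The core adds a mass $O(N^{-p})$. To restore the prescribed mass, we cut the cloud at the radius where $F(r)$ equals the prescribed $F_b$. This radius tends to $r_b$ as $N\to\infty$. For large $N$ the ray still meets the surface at $R>r_h$, and the singularity is globally naked. This completes the proof.

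\medskip
For $d=4$ and $d=5$ we have $\alpha=2$, and the data (\ref{core}) are real analytic inside the cloud. For $d\ge6$ they are of H\"older class $C^{1,\nu}$ at the centre, with $\nu=2/(d-3)$. No larger exponent is possible. If the spherically symmetric functions $\mu$ and $h$ are $C^{1,\nu}$ in space with $\nu>2/(d-3)$, then $\tau=O(r^{1+\nu})=o(m)$, and the singularity is covered by (\ref{criterion}).

\section{Conclusions}

A negative cosmological constant affects local and global visibility very differently. Local visibility is governed by the ratio of the collapse delay of a shell to its Schwarzschild radius. The critical value of this ratio and its logarithmic correction depend only on the dimension. The criterion (\ref{criterion}) settles all data for which the delay has a power expansion. It leaves open only those for which $c_n$ lies between the lower and upper limits appearing in it, or equals one of them.

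Global visibility is limited by the total mass. In every dimension $d\ge4$, the masses at which an initially non-expanding cloud can form a central singularity visible from the AdS boundary are exactly those below the Hawking--Page mass. For a given bound on the initial expansion the exact range is (\ref{main}), and for marginally bound collapse it is (\ref{marginal}). The solutions of Section 3.5 supply globally naked backgrounds in AdS, where self-similar ones are unavailable.

Our derivation is classical, and we do not know whether the appearance of the Hawking--Page radius has a thermodynamic explanation. It also remains to be seen whether the bound survives shell crossings, pressure, or departures from spherical symmetry.

\begin{thebibliography}{99}

\bibitem{ES} D. M. Eardley and L. Smarr, Phys. Rev. D {\bf 19}, 2239 (1979).
\bibitem{Chr} D. Christodoulou, Commun. Math. Phys. {\bf 93}, 171 (1984).
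\bibitem{New} R. P. A. C. Newman, Class. Quantum Grav. {\bf 3}, 527 (1986).
\bibitem{JD} P. S. Joshi and I. H. Dwivedi, Phys. Rev. D {\bf 47}, 5357 (1993).
\bibitem{SJ} T. P. Singh and P. S. Joshi, Class. Quantum Grav. {\bf 13}, 559 (1996).
\bibitem{MN} F. C. Mena and B. C. Nolan, arXiv:gr-qc/0108008.
\bibitem{GB} S. G. Ghosh and A. Beesham, Phys. Rev. D {\bf 64}, 124005 (2001).
\bibitem{GJ} R. Goswami and P. S. Joshi, Phys. Rev. D {\bf 69}, 104002 (2004).
\bibitem{MOS} R. Mizuno, S. Ohashi and T. Shiromizu, arXiv:1607.02698.
\bibitem{DJCJ} S. S. Deshingkar, S. Jhingan, A. Chamorro and P. S. Joshi, Phys. Rev. D {\bf 63}, 124005 (2001).
\bibitem{GD} S. G. Ghosh and D. W. Deshkar, arXiv:gr-qc/0607142.
\bibitem{GGK} A. Ganguly, R. Gannouji and A. Kumar, arXiv:2606.20540.
\bibitem{TGSV} R. Tibrewala, S. Gutti, T. P. Singh and C. Vaz, arXiv:0712.1413.
\bibitem{OS} N. Ortiz and O. Sarbach, arXiv:1106.2504.
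\bibitem{JK} S. Jhingan and S. Kaushik, arXiv:1406.3087.
\bibitem{MJH} U. Miyamoto, S. Jhingan and T. Harada, arXiv:1108.0248.
\bibitem{ADQS} L. Avil\'es, J. D\'iaz, C. Quinzacara and P. Salgado, arXiv:2609.32200.
\bibitem{HP} S. W. Hawking and D. N. Page, Commun. Math. Phys. {\bf 87}, 577 (1983).
\bibitem{Wit} E. Witten, Adv. Theor. Math. Phys. {\bf 2}, 505 (1998).
\bibitem{HLR} V. E. Hubeny, H. Liu and M. Rangamani, JHEP {\bf 01}, 009 (2007), arXiv:hep-th/0610041.
\bibitem{GGMP} R. Giamb\`o, F. Giannoni, G. Magli and P. Piccione, Commun. Math. Phys. {\bf 235}, 545 (2003).
\bibitem{Kne} A. Kneser, Math. Ann. {\bf 42}, 409 (1893).

\end{thebibliography}

\end{document}
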